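\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Claim}{Claim}
\newtheorem{Q}{Question}

\newcommand{\ZF}{\ensuremath{\mathsf{ZF}}}
\newcommand{\AC}{\ensuremath{\mathsf{AC}}}
\newcommand{\DC}{\ensuremath{\mathsf{DC}}}
\newcommand{\AD}{\ensuremath{\mathsf{AD}}}
\newcommand{\ADR}{\ensuremath{\mathsf{AD}_{\mathbb{R}}}}
\newcommand{\Unif}{\ensuremath{\mathsf{Unif}}}
\newcommand{\Uco}{\ensuremath{\mathsf{Unif}_{\mathrm{coctbl}}}}
\newcommand{\Uct}{\ensuremath{\mathsf{Unif}_{\mathrm{ctbl}}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\geT}{\ge_{\mathrm{T}}}
\newcommand{\eqT}{\equiv_{\mathrm{T}}}

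\begin{document}

\title[$\ADR$ and co-countable uniformization]{The Axiom of Real Determinacy and uniformization of co-countable relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\ZF$+$\AD$ that if all relations on the reals with co-countable sections can be uniformized, then all relations on the reals can be uniformized. It follows that in $\ZF$+$\DC$, the axiom $\ADR$ is equivalent to $\AD$ together with any one of three statements: co-countable uniformization; some fine measure on $\wp_{\omega_1}(\R)$ sends $\omega_1$ to $\Theta$; all sets of reals are $\infty$-Borel and the Solovay sequence has limit length. The last equivalence removes ordinal determinacy from Woodin's characterization of $\ADR$ under $\AD^+$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the amount of choice that separates the Axiom of Real Determinacy $\ADR$ from the Axiom of Determinacy $\AD$.

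A game with two moves shows that $\ADR$ implies $\Unif$, the statement that all relations on the reals can be uniformized. The axiom $\AD$ does not. As Kechris and Solovay observed, the relation ``$y$ is not ordinal definable from $x$'' has no uniformization in $\LL(\R)$. Under $\AD$ its sections are co-countable, so what fails in $\LL(\R)$ is already a uniform version of Cantor's diagonal argument.

In 1978, Solovay~\cite{Solovay} relativized this example to show that under $\ADR$ the sequence now named after him has limit length. The only choice his argument needs is uniformization for relations with co-countable sections, which we denote by $\Uco$.

Woodin later proved two converses. The first is that $\AD$+$\DC$+$\Unif$ implies $\ADR$ (see \cite{Larson}). Ikegami and Woodin~\cite{IW} recently adapted its proof to derive $\ADR$ from real Blackwell determinacy and $\DC$. Both arguments uniformize relations with arbitrary sections. The second converse is that a model of $\AD^+$ of the form $\LL(\wp(\R))$ satisfies $\ADR$ as soon as its Solovay sequence has limit length (see \cite[\S\,9.1]{Woodin} and \cite{Larson}). In such models, then, $\Uco$ suffices for $\ADR$. This rests on the theory of Suslin cardinals under $\AD^+$, and whether $\AD$ implies $\AD^+$ is the fourteenth Victoria Delfino problem~\cite{Delfino}.

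This leaves the problem of whether co-countable relations are the only obstacle to $\ADR$ when $\AD^+$ is not assumed. We show that they are:

\begin{Thm}[Theorem~\ref{thm:main}]\label{intro:main}
In $\ZF$+$\AD$, the principle $\Uco$ implies $\Unif$. Hence $\ADR$ and $\AD$+$\Uco$ are equivalent in $\ZF$+$\DC$.
\end{Thm}

One step in \cite[\S\,5]{IW} is that the ultrapower by a fine normal measure on $\wp_{\omega_1}(\R)$ sends $\omega_1$ to $\Theta$. Using Theorem~\ref{intro:main}, we show that this equation by itself characterizes $\ADR$:

\begin{Thm}[Theorem~\ref{thm:ultrapower}]\label{intro:ultrapower}
Assume $\AD$ and $\DC$. Then $\ADR$ holds if and only if $j_U(\omega_1)=\Theta$ for some fine measure $U$ on $\wp_{\omega_1}(\R)$.
\end{Thm}

We also obtain Woodin's second converse with most of $\AD^+$ removed:

\begin{Thm}[Theorem~\ref{thm:Solovay}]\label{intro:Solovay}
Assume $\AD$ and $\DC$, and suppose that the Solovay sequence has limit length. Then each of the following implies the others: $\ADR$; $\AD^+$; all sets of reals are $\infty$-Borel; all relations on the reals with countable sections can be uniformized.
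\end{Thm}

So, under $\DC$, ordinal determinacy is a redundant part of $\AD^+$ whenever the Solovay sequence has limit length. We do not settle the Delfino problem itself. In particular, our method does not decide the case of successor length, nor whether limit length alone implies $\ADR$.

The proof of Theorem~\ref{intro:main} uses a coding that resembles the one in \cite[\S\,6]{IW}, which goes back to Harrington and Kechris~\cite{HK} and Becker~\cite{Becker}. There a player of an integer game transmits a real by playing a point of a perfect set $P$, and the real is read off through a homeomorphism between $P$ and the Cantor space. A uniformizing function selects $P$, and the point is free. Here these roles are reversed. A function selects the point, the perfect set is free, and a winning strategy in an integer game supplies the perfect set. All but countably many points turn out to be usable, and this is why $\Uco$ is enough.

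The closest earlier work on this kind of coding is the following. The reason that only countably many points are unusable was pointed out, for functions in place of relations, by a referee of Hathaway's paper~\cite[\S\,3]{Hathaway}. Coding with the help of a fixed real also underlies the Posner--Robinson theorem~\cite{PR} and the work of Friedman and Hathaway~\cite{FH}. Lutz~\cite{Lutz} combined it with determinacy to prove a form of the Solecki dichotomy, and Peng and Yu~\cite{PY} used cones of Turing degrees to obtain countable choice for reals.

In \S\,\ref{sec:prelim}, we fix notation and collect the known results we use. In \S\,\ref{sec:main}, we attach to each relation a co-countable relation with an equivalent uniformization problem, and deduce Theorem~\ref{intro:main}. Theorems~\ref{intro:ultrapower} and~\ref{intro:Solovay} are proved in \S\,\ref{sec:ultrapower} and \S\,\ref{sec:Solovay}. The final section lists what remains open.

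\section{Preliminaries}\label{sec:prelim}

Our base theory is $\ZF$, and further axioms are named in each statement. Reals are elements of $\R=2^{\omega}$. Pairs and $\omega$-sequences of reals, trees on $2$, relations on $\omega$, and strategies in integer games are identified with reals by fixed recursive codings. We write $x\oplus y$ for the real coding $(x,y)$, and $(w)_i$ for the $i$th term of the sequence coded by $w$.

We use the following standard consequences of $\AD$ without comment (see \cite{Jech, Larson}). Countable choice for sets of reals, $\AC_{\omega}(\R)$, holds, and so $\omega_1$ is regular. Every set of reals has the Baire property, and every uncountable set of reals has a perfect subset. Every well-orderable set of reals is countable. Wadge's Lemma holds, and if $\DC_{\R}$ holds as well, then the Wadge order is well-founded.

\subsection{Uniformization and $\AD^+$}

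For $Q\subseteq\R\times\R$, the \emph{sections} of $Q$ are the sets $Q_x=\{y\mid (x,y)\in Q\}$. A function $F\colon\R\to\R$ \emph{uniformizes} $Q$ if $F(x)\in Q_x$ whenever $Q_x\neq\emptyset$. The principles $\Uco$ and $\Uct$ are the restrictions of $\Unif$ to relations all of whose sections are co-countable, respectively countable. Iterating a uniformizing function shows that $\Unif$ implies $\DC_{\R}$.

A set of reals $A$ is \emph{$\infty$-Borel} if $A=\{x\mid \LL[S,x]\vDash\psi(S,x)\}$ for some set of ordinals $S$ and formula $\psi$. \emph{Ordinal determinacy} says that $\pi^{-1}(A)$ is determined whenever $\lambda<\Theta$, $\pi\colon\lambda^{\omega}\to\R$ is continuous, and $A\subseteq\R$. Here $\Theta$ is the least nonzero ordinal that is not a surjective image of $\R$. The axiom $\AD^+$ is the conjunction of $\DC_{\R}$, ordinal determinacy, and the statement that all sets of reals are $\infty$-Borel.

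\begin{Thm}[Woodin]\label{thm:Woodin}
Assume $\AD$.
\begin{enumerate}
\item If $\Unif$ holds, then all sets of reals are $\infty$-Borel.
\item If $\DC$ holds, then $\Unif$, $\ADR$, and ``all sets of reals are Suslin'' are equivalent, and they imply $\AD^+$.
\end{enumerate}
\end{Thm}

\begin{proof}
See \cite[Theorems~11.18, 12.12, and 13.1]{Larson}. Ordinal determinacy for sets that are Suslin and co-Suslin is proved in \cite{KKMW}.
\end{proof}

\subsection{Perfect sets and Turing degrees}

For a perfect tree $T$ on $2$, let $c_T\colon[T]\to\R$ be the homeomorphism such that $c_T(a)(n)$ is the direction taken by $a$ at the $n$th splitting node of $T$ along $a$.

Let $\Phi^z_i$ be the $i$th partial function from $\omega$ to $2$ recursive in $z$. A \emph{cone} is a set of the form $\{x\mid x\geT b\}$, and a set of reals is \emph{cofinal} if it meets every cone. By Martin~\cite{Martin}, under $\AD$ the cones generate a countably complete ultrafilter $\mu$ on the set $\mathcal{D}$ of Turing degrees, the \emph{Martin measure}.

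We need a uniform version of this fact. Consider games in which player I first plays a number $k$, after which I and II alternately play the bits of reals $u$ and $v'$ respectively. If $b$ is a strategy for I and $v$ is a real, let $e_b(v)$ be the real $u$ that $b$ produces when II plays $v'=b\oplus v$.

\begin{Lem}[Martin]\label{lem:Martin}
Assume $\AD$, and let $P\subseteq\R$ be cofinal. Then there are a strategy $b$ and a number $i$ such that for all reals $v$,
\[
e_b(v)\in P,\qquad e_b(v)\eqT b\oplus v,\qquad \Phi_i^{e_b(v)}=v.
\]
\end{Lem}

\begin{proof}
Let player I win if either $u\not\leT v'$, or else $u\in P$ and $\Phi^u_k=v'$. Given a strategy $\tau$ for II, pick $u\in P$ with $\tau\leT u$. The response of $\tau$ to $(k,u)$ is recursive in $u$ uniformly in $k$. By the recursion theorem it equals $\Phi^u_k$ for some $k$, so $\tau$ is not winning.

Hence I has a winning strategy $b$. Let $k$ be its first move. Since $e_b(v)\leT b\oplus v$, we get $e_b(v)\in P$ and $\Phi_k^{e_b(v)}=b\oplus v$ for all $v$. The index $i$ is obtained from $k$.
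\end{proof}

\begin{Thm}[Woodin]\label{thm:csu}
Assume $\AD$. If all sets of reals are $\infty$-Borel, then $\Uct$ holds.
\end{Thm}

\begin{proof}
We recall the argument, for which see \cite[\S\,8]{Chan}. Let $R$ have countable sections, with $y\in R_x\iff\LL[S,x,y]\vDash\psi(S,x,y)$. Fix $x$ with $R_x\neq\emptyset$. For a real $z$, let $N_z=\mathrm{HOD}_{S,x}^{\LL[S,x,z]}$. This model and its canonical well-order depend only on the degree of $z$.

Suppose that $y\in R_x$, $y\leT z$, and $y\notin N_z$. By Vop\v{e}nka's theorem, $y$ lies in a generic extension of $N_z$ by a forcing of size at most $(2^{2^{\omega}})^{\LL[S,x,z]}$. The power set of this forcing in $N_z$ is countable in $V$. Some condition forces that $\dot y$ is a new real with $\LL[S,x,\dot y]\vDash\psi(S,x,\dot y)$. A perfect set of mutually generic filters through this condition gives uncountably many elements of $R_x$, which is impossible.

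Thus $R_x\subseteq N_z$ for a cone of $z$. By the countable completeness of $\mu$, the $N_z$-least element of $R_x$ is constant on a cone. Let $F(x)$ be this constant value.
\end{proof}

\subsection{The Solovay sequence}

For $A\subseteq\R$ and a real $x$, let $C_A(x)$ be the set of reals that are ordinal definable from $A$ and $x$. It has a canonical well-order, defined uniformly from $A$ and $x$, and so it is countable under $\AD$. Let $\Theta_A$ be the supremum of the lengths of the prewellorders of $\R$ that are ordinal definable from $A$ and a real. Under $\AD$, the Solovay sequence has limit length exactly when $\Theta_A<\Theta$ for all $A\subseteq\R$. We use the condition only in this form.

\begin{Lem}[Solovay~\cite{Solovay}]\label{lem:Solovay}
Assume $\AD$ and $\Uco$. Then $\Theta_A<\Theta$ for all $A\subseteq\R$.
\end{Lem}

\begin{proof}
Take $F$ with $F(x)\notin C_A(x)$ for all $x$. The graph $B$ of $F$ is not ordinal definable from $A$ and any real $x$, since otherwise $F(x)\in C_A(x)$. By Wadge's Lemma, every prewellorder that is ordinal definable from $A$ and a real is a continuous preimage of $B$. Taking lengths of such preimages maps a set of reals onto $\Theta_A\setminus\{0\}$.
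\end{proof}

\section{Equivalence between $\Unif$ and $\Uco$}\label{sec:main}

This section is devoted to our main result:

\begin{Thm}[Theorem~\ref{intro:main}]\label{thm:main}
In $\ZF$+$\AD$, the principle $\Uco$ implies $\Unif$. Hence $\ADR$ and $\AD$+$\Uco$ are equivalent in $\ZF$+$\DC$.
\end{Thm}

The reduction works one relation at a time.

\begin{Def}
Let $Q\subseteq\R\times\R$. A real $w$ is a \emph{$Q$-solution for} a real $z$ if $(w)_i\in Q_v$ whenever $v=\Phi^z_i$ is total and $Q_v\neq\emptyset$. Let
\begin{align*}
Q^*=\{(x,a)\mid\ &\text{there is a perfect tree $T$ on $2$ such that}\\
&a\in[T]\text{ and }c_T(a)\text{ is a $Q$-solution for }x\oplus T\}.
\end{align*}
\end{Def}

Notice the self-reference. The message $c_T(a)$ must contain witnesses for all reals computable from $x\oplus T$, where $T$ is the very tree used to read the message.

\begin{Lem}\label{lem:key}
Assume $\AD$, and let $Q\subseteq\R\times\R$.
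\begin{enumerate}
\item Every section of $Q^*$ is co-countable.
\item If there is an $F\colon\R\to\R$ such that $\{x\mid F(x)\in Q^*_x\}$ is cofinal, then $Q$ can be uniformized.
\item If $Q$ can be uniformized, then so can $Q^*$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), suppose that $\R\setminus Q^*_x$ is uncountable. Then there is a perfect tree $T$ with $[T]\cap Q^*_x=\emptyset$. By $\AC_{\omega}(\R)$, there is a $Q$-solution $w$ for $x\oplus T$. Let $a=c_T^{-1}(w)$. Then $a\in[T]$, and $T$ witnesses that $a\in Q^*_x$. This contradicts the choice of $T$.

For (2), let
\[
P=\{x\oplus T\mid T\text{ is perfect, }F(x)\in[T],\text{ and }c_T(F(x))\text{ is a $Q$-solution for }x\oplus T\}.
\]
Whenever $F(x)\in Q^*_x$, there is a $T$ with $x\oplus T\in P$. So $P$ is cofinal. Let $b$ and $i$ be given by Lemma~\ref{lem:Martin}. For each real $v$, write $e_b(v)=x_v\oplus T_v$ and set
\[
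G(v)=\bigl(c_{T_v}(F(x_v))\bigr)_i.
\]
Since $e_b(v)\in P$, the real $c_{T_v}(F(x_v))$ is defined and is a $Q$-solution for $e_b(v)$. Since $\Phi_i^{e_b(v)}=v$, we have $G(v)\in Q_v$ whenever $Q_v\neq\emptyset$.

For (3), let $T$ be the full binary tree, so that $c_T$ is the identity. From a uniformization of $Q$ we can define a function assigning to each $x$ a $Q$-solution for $x\oplus T$. This function uniformizes $Q^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be any relation. By Lemma~\ref{lem:key}(1) and $\Uco$, some function uniformizes $Q^*$. By Lemma~\ref{lem:key}(2), some function uniformizes $Q$. The second assertion now follows from Theorem~\ref{thm:Woodin}(2).
\end{proof}

The later sections use the following form of the result. It says that when uniformization fails, a single relation with countable sections captures every function on the reals.

\begin{Cor}\label{cor:dichotomy}
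Assume $\AD$. Then exactly one of the following holds:
\begin{enumerate}
\item $\Unif$.
\item There is an $R\subseteq\R\times\R$ with countable sections such that for every $F\colon\R\to\R$, we have $F(x)\in R_x$ for a cone of $x$.
\end{enumerate}
\end{Cor}

\begin{proof}
The complement of a relation as in (2) has nonempty sections and no uniformization, so (1) and (2) are incompatible. If $Q$ cannot be uniformized, let $R$ be the complement of $Q^*$. By Lemma~\ref{lem:key}, the sections of $R$ are countable, and for each $F$ the set $\{x\mid F(x)\notin R_x\}$ misses a cone.
\end{proof}

Several classical facts about Borel relations therefore have the full strength of $\Unif$ when they are asserted for all relations.

\begin{Cor}
Assume $\AD$. Then each of the following is equivalent to $\Unif$:
\begin{enumerate}
\item (Lusin--Novikov) For every relation $R$ with countable sections, there is a sequence of functions $(F_n\mid n<\omega)$ with $R_x\subseteq\{F_n(x)\mid n<\omega\}$ for all $x$.
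\item (Feldman--Moore) Every equivalence relation on $\R$ with countable classes is the orbit relation of an action of a countable group.
\item For every relation $Q$ with nonempty sections, there is a function assigning to each real $x$ a Borel probability $\nu_x$ for which $Q_x$ is conull.
\end{enumerate}
\end{Cor}

\begin{proof}
For $R$ with countable sections, let $\hat R=\{(x,z)\mid R_x\subseteq\{(z)_n\mid n<\omega\}\}$. Uniformizing $\hat R$ shows that $\Unif$ implies (1). Conversely, (1) implies $\Uco$ by diagonalization, and hence $\Unif$.

The implication from (1) to (2) is the argument of \cite{FM}. Given $E$, take $(F_n\mid n<\omega)$ as in (1). For $m,n<\omega$ and disjoint basic open sets $I$ and $J$, consider the involution that exchanges $x$ and $y$ whenever $(x,y)\in E\cap(I\times J)$, $F_m(x)=y$, and $F_n(y)=x$, and fixes all other points. These countably many involutions generate $E$.

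Now assume (2), and let $R$ have countable sections. Apply (2) to the equivalence relation on $\R\times\R$ whose classes are the sets $\{x\}\times(R_x\cup\{x\})$ and the remaining singletons. Listing the images of $(x,x)$ under the elements of the group gives (1).

Dirac measures show that $\Unif$ implies (3). Finally, apply (3) to $\hat R$. Each $y\in R_x$ equals some $(z)_n$ for $\nu_x$-almost all $z$. Hence for some $n$, the real $y$ is an atom of the image of $\nu_x$ under $z\mapsto(z)_n$. For each $n$ and $k$, the atoms of this image of mass at least $2^{-k}$ form a finite set, which we list in lexicographic order. This gives (1).
\end{proof}

\section{$\ADR$ and ultrapowers of $\omega_1$}\label{sec:ultrapower}

Here we prove Theorem~\ref{intro:ultrapower}. A \emph{fine measure} on $\wp_{\omega_1}(\R)$ is a countably complete ultrafilter $U$ containing $\{\sigma\mid x\in\sigma\}$ for every real $x$. We write $\prod\omega_1/U$ for the linear order of the functions from $\wp_{\omega_1}(\R)$ to $\omega_1$ modulo $U$. Under $\DC$ it is a well-order, and $j_U(\omega_1)$ is its order type. For a degree $d$, let $\sigma_d$ be the set of reals recursive in $d$. The injection $d\mapsto\sigma_d$ identifies the Martin measure with a fine measure.

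Let $\WO$ be the set of reals coding well-orders of subsets of $\omega$, and let $|y|$ be the order type of $y\in\WO$. For a surjection $\varphi\colon\R\to\gamma$, let $h_{\varphi}(\sigma)$ be the order type of $\varphi[\sigma]$.

\begin{Lem}\label{lem:canonical}
Let $\varphi\colon\R\to\gamma$ be a surjection.
\begin{enumerate}
\item For every fine measure $U$, the ordinal $\gamma$ embeds into $\prod\omega_1/U$ below $[h_{\varphi}]_U$.
\item There is a function $W_{\varphi}\colon\R\to\WO$ with $|W_{\varphi}(x)|=h_{\varphi}(\sigma_{\deg x})$ for all $x$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $\xi\le\gamma$, let $h_{\xi}(\sigma)$ be the order type of $\varphi[\sigma]\cap\xi$. If $\xi<\eta\le\gamma$, then $h_{\xi}(\sigma)<h_{\eta}(\sigma)$ for every $\sigma$ that meets $\varphi^{-1}(\xi)$. Since $h_{\gamma}=h_{\varphi}$ and $U$ is fine, this proves (1).

For (2), for each $\xi\in\varphi[\sigma_{\deg x}]$ take the least $i$ such that $\Phi^x_i$ is total and $\varphi(\Phi^x_i)=\xi$. Let $W_{\varphi}(x)$ order these numbers according to $\xi$.
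\end{proof}

Together with Theorem~\ref{thm:Woodin}(2), the next result yields Theorem~\ref{intro:ultrapower}. The implication from (1) to (3) is a standard argument. The new implications are those into (1).

\begin{Thm}\label{thm:ultrapower}
Assume $\AD$. Then the following are equivalent:
\begin{enumerate}
\item $\Unif$.
\item For every $f\colon\R\to\omega_1$, there is an $F\colon\R\to\WO$ with $|F(x)|=f(x)$ for all $x$.
\item $\prod\omega_1/\mu$ is isomorphic to $\Theta$.
\item $\prod\omega_1/U$ is isomorphic to $\Theta$ for some fine measure $U$ on $\wp_{\omega_1}(\R)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (1) implies (2), and (3) implies (4).

We show that (1) implies (3). Assume $\Unif$, so that $\DC_{\R}$ holds. By Lemma~\ref{lem:canonical}(1), it is enough to prove the following.

\begin{Claim}\label{claim:initial}
For each $f\colon\mathcal{D}\to\omega_1$, the predecessors of $[f]_{\mu}$ form a well-order of length less than $\Theta$.
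\end{Claim}

\begin{proof}[Proof of Claim~\ref{claim:initial}]
Take $F\colon\R\to\WO$ with $|F(x)|=f(\deg x)$. For $n<\omega$ and a strategy $b$, let $g_{n,b}(v)$ be the rank of $n$ in $F(e_b(v))$, or $0$ if $n$ is not in its field.

Suppose that $[g]_{\mu}<[f]_{\mu}$. Let $P_n$ be the set of $x$ such that $n$ has rank $g(\deg x)$ in $F(x)$. The union of the $P_n$ contains a cone, so by $\AC_{\omega}(\R)$ some $P_n$ is cofinal. Let $b$ be given by Lemma~\ref{lem:Martin} for $P_n$. If $v\geT b$, then $e_b(v)\eqT v$, and hence $g_{n,b}(v)=g(\deg v)$.

Thus each predecessor of $[f]_{\mu}$ is determined by a pair $(n,b)$, and the set of predecessors is a surjective image of a set of reals. If it had a nonempty subset with no least element, then $\DC_{\R}$ would give pairs $(n_k,b_k)$ such that for each $k$, $g_{n_{k+1},b_{k+1}}(v)<g_{n_k,b_k}(v)$ for a cone of $v$. A real in all these cones would give an infinite descending sequence of ordinals.
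\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:initial})}
\end{proof}

It remains to show that if $\Unif$ fails, then so do (2) and (4). Let $R$ be as in Corollary~\ref{cor:dichotomy}(2), and set
\[
\alpha(x)=\sup\{|y|+1\mid y\in R_x\cap\WO\}.
\]
Since $R_x$ is countable, $\alpha(x)<\omega_1$. A function $F\colon\R\to\WO$ with $|F(x)|=\alpha(x)$ would satisfy $F(x)\notin R_x$ for all $x$. So (2) fails.

To refute (4), define $f\colon\wp_{\omega_1}(\R)\to\omega_1$ by
\[
f(\sigma)=\min\{\alpha(x)\mid \sigma\subseteq\sigma_{\deg x}\}.
\]
Let $\varphi\colon\R\to\gamma$ be any surjection. By the choice of $R$, there is a real $b$ with $W_{\varphi}(x)\in R_x$ for all $x\geT b$. If $b\in\sigma\subseteq\sigma_{\deg x}$, then $x\geT b$, and so
\[
h_{\varphi}(\sigma)\le h_{\varphi}(\sigma_{\deg x})=|W_{\varphi}(x)|<\alpha(x).
\]
Hence $h_{\varphi}(\sigma)<f(\sigma)$ whenever $b\in\sigma$.

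Now let $U$ be any fine measure. We have shown that $[h_{\varphi}]_U<[f]_U$ for all $\varphi$. By Lemma~\ref{lem:canonical}(1), every $\gamma<\Theta$ embeds below $[f]_U$. No element of $\Theta$ has this property, so $\prod\omega_1/U$ is not isomorphic to $\Theta$.
\end{proof}

\section{$\ADR$ and the Solovay sequence}\label{sec:Solovay}

We now turn to Theorem~\ref{intro:Solovay}, which we derive from a version that does not mention $\DC$:

\begin{Thm}\label{thm:Solovay}
Assume $\AD$ and $\DC_{\R}$. Then the following are equivalent:
\begin{enumerate}
\item $\Unif$.
\item All sets of reals are $\infty$-Borel, and $\Theta_A<\Theta$ for all $A\subseteq\R$.
\item $\Uct$ holds, and $\Theta_A<\Theta$ for all $A\subseteq\R$.
\end{enumerate}
\end{Thm}

Two lemmas are needed. The first uses $\Uct$ to make the elements of a countable section ordinal definable.

\begin{Lem}\label{lem:OD}
Assume $\AD$ and $\Uct$. For every relation $R$ with countable sections, there is an $A\subseteq\R$ such that $R_x\subseteq C_A(x)$ for all $x$.
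\end{Lem}

\begin{proof}
Let $G$ uniformize the relation whose section at $x\oplus z$ is $R_x\setminus\{(z)_n\mid n<\omega\}$. Let $A$ be the graph of $G$. Fix $x$, put $Y=C_A(x)$, and suppose that $R_x\not\subseteq Y$.

The set $Y$ is countably infinite. With $Y$ discrete, the space $Y^{\omega}$ is homeomorphic to the Baire space, so all its subsets have the Baire property. For each $z\in Y^{\omega}$, the section at $x\oplus z$ is nonempty, and hence $G(x\oplus z)\in R_x\setminus\mathrm{ran}(z)$. Since $R_x$ is countable, there are $y\in R_x$ and $p\in Y^{<\omega}$ such that $G(x\oplus z)=y$ for comeager many $z\in Y^{\omega}$ extending $p$.

This property defines $y$ from $A$, $x$, and $p$. The terms of $p$ are ordinal definable from $A$ and $x$, so $y\in Y$. On the other hand, comeager many $z$ extending $p$ have range $Y$, so $y\notin Y$. This contradiction shows that $R_x\subseteq Y$.
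\end{proof}

The second lemma passes from the traces of a relation to the relation itself. Its proof is modelled on Kunen's proof that measures on ordinals below $\Theta$ are ordinal definable. For $W\subseteq\R\times\R$ and a real $x$, let $t_W(x)$ be the real coding
\[
\{(i,j)\mid \Phi^x_i\text{ and }\Phi^x_j\text{ are total and }(\Phi^x_i,\Phi^x_j)\in W\}.
\]

\begin{Lem}\label{lem:trace}
Assume $\AD$ and $\DC_{\R}$. Let $A\subseteq\R$ and $W\subseteq\R\times\R$. If $t_W(x)\in C_A(x)$ for a cone of $x$, then $W$ is ordinal definable from $A$ and a real.
\end{Lem}

\begin{proof}
For any relation $X$, let $p_X(x)$ be the position of $t_X(x)$ in the canonical well-order of $C_A(x)$. If $t_X(x)\notin C_A(x)$, put $p_X(x)=\omega_1$. Let
\[
P=\{x\mid p_W(x)<\omega_1\text{ and }p_W(x)\le p_W(x')\text{ for all }x'\eqT x\}.
\]
The set $P$ meets every degree in a cone, so it is cofinal. Let $b$ be given by Lemma~\ref{lem:Martin}, and write $q_X(v)=p_X(e_b(v))$. For $v\geT b$, the ordinal $q_W(v)$ is the least value of $p_W$ on the degree of $v$. So on a cone, $q_W$ is Turing invariant and has countable values.

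Let $\xi$ be the Wadge rank of $W$. Let $\mathcal{W}$ be the set of all relations $X$ of Wadge rank $\xi$ such that, on some cone, $q_X$ is Turing invariant and has countable values. Then $W\in\mathcal{W}$. For $X,X'\in\mathcal{W}$, put $X\prec X'$ if $q_X(v)<q_{X'}(v)$ for a cone of $v$.

\begin{Claim}\label{claim:wo}
The relation $\prec$ well-orders $\mathcal{W}$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{claim:wo}]
It is clearly a strict partial order. Suppose that $X$ and $X'$ are incomparable. Since $\mu$ is an ultrafilter, $q_X(v)=q_{X'}(v)<\omega_1$ for a cone of $v$. For such $v$ we have $t_X(e_b(v))=t_{X'}(e_b(v))$, so $X$ and $X'$ agree on all pairs of reals recursive in $e_b(v)$. As $e_b(v)\geT v$ and $v$ can be taken arbitrarily high, $X=X'$. Thus $\prec$ is linear.

By Wadge's Lemma, each member of $\mathcal{W}$ is a continuous preimage of $W$ or of its complement. So $\mathcal{W}$ is a surjective image of a set of reals. If $\prec$ were not a well-order, $\DC_{\R}$ would give a sequence $X_0\succ X_1\succ\cdots$. For $v$ in the intersection of the corresponding cones, we would have $q_{X_0}(v)>q_{X_1}(v)>\cdots$, which is absurd.
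\renewcommand{\qedsymbol}{$\square$ (Claim~\ref{claim:wo})}
\end{proof}

The well-order $(\mathcal{W},\prec)$ is definable from $A$, $b$, and $\xi$. Hence $W$ is definable from $A$, $b$, $\xi$, and its position in $\prec$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Solovay}]
By Theorem~\ref{thm:Woodin}(1) and Lemma~\ref{lem:Solovay}, (1) implies (2). By Theorem~\ref{thm:csu}, (2) implies (3).

Suppose that $\Uct$ holds and $\Unif$ fails. Let $R$ be as in Corollary~\ref{cor:dichotomy}(2), and let $A$ be given by Lemma~\ref{lem:OD} for $R$. For every relation $W$, applying the property of $R$ to the function $t_W$ gives
\[
t_W(x)\in R_x\subseteq C_A(x)\quad\text{for a cone of }x.
\]
By Lemma~\ref{lem:trace}, $W$ is ordinal definable from $A$ and a real. This applies in particular to every prewellorder of $\R$, so $\Theta_A=\Theta$. Therefore (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:Solovay}]
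By Theorem~\ref{thm:Woodin}(2), $\ADR$ implies $\AD^+$, which includes the statement that all sets of reals are $\infty$-Borel. That statement implies $\Uct$ by Theorem~\ref{thm:csu}. Finally, since the Solovay sequence has limit length, $\Uct$ implies $\Unif$ by Theorem~\ref{thm:Solovay}, and hence $\ADR$ by Theorem~\ref{thm:Woodin}(2).
\end{proof}

\section{Questions}

Two problems are left open by Theorem~\ref{thm:Solovay}.

\begin{Q}\label{Q1}
Assume $\AD$ and $\DC_{\R}$, and suppose that $\Theta_A<\Theta$ for all $A\subseteq\R$. Must $\Unif$ hold?
\end{Q}

By Theorem~\ref{thm:Solovay}, Question~\ref{Q1} is equivalent to asking whether these hypotheses imply $\Uct$.

\begin{Q}\label{Q2}
Assume $\AD$ and $\DC$, and suppose that all sets of reals are $\infty$-Borel. Must $\AD^+$ hold?
\end{Q}

By Theorem~\ref{intro:Solovay}, a counterexample to Question~\ref{Q2} would satisfy $\Theta=\Theta_A$ for some set of reals $A$.

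\end{document}
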